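\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{geometry,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vac}{|0\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
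\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Torelli theorem\\ for hyperelliptic theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theta series of an even unimodular lattice can be restricted to the hyperelliptic locus in each genus. Poor and Codogni found pairs of lattices with the same restrictions, and Codogni raised the problem of characterising such pairs. We show that a lattice with no vectors of norm $2$ or $4$ is determined by these restrictions. For arbitrary lattices we reduce the problem to a canonical core, spanned by roots and by spherical designs of vectors of norm $4$. It follows that the stable equations of the hyperelliptic locus have density zero, and that the equations previously claimed in rank $48$ do not hold. When there are no roots and the designs are orthogonal frames, we determine all pairs explicitly. The answer shows that the ideal of stable equations is not finitely generated.
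\end{abstract}
\maketitle

\section{Introduction}

One way to approach the hyperelliptic Schottky problem is to ask for modular forms which vanish on the locus $Hyp_g$ of hyperelliptic Jacobians in all genera at once. This turns the problem into a question about quadratic forms.

Unless otherwise stated, a \emph{lattice} is even, unimodular and positive definite. The norm of a vector $x$ is $(x,x)$, and a \emph{root} is a vector of norm $2$. A lattice $P$ of rank $n$ has a theta series of weight $n/2$ on each Siegel space $\HH_g$,
\[
\Theta_P(\tau)=\sum_{x_1,\dots,x_g\in P}\exp\Big(\pi\ii\sum_{i,j}\tau_{ij}(x_i,x_j)\Big).
\]
By a theorem of Freitag \cite{Fre}, the theta series of the indecomposable lattices freely generate the ring of stable modular forms. A \emph{stable equation} is an element of this ring which vanishes on $Hyp_g$ for every $g$.

\begin{definition}[Equivalence and rigidity]
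Two lattices $P$ and $Q$ of the same rank are \emph{equivalent}, written $P\sim Q$, if $\Theta_P-\Theta_Q$ is a stable equation. A lattice is \emph{rigid} if every lattice equivalent to it is isometric to it.
\end{definition}

Codogni proved that the differences $\Theta_P-\Theta_Q$ with $P\sim Q$ span the ideal of stable equations \cite[Theorem 1.2 and the proof of Proposition 2.4]{Cod}. To know the ideal is therefore to know the relation $\sim$. The analogous ideals for all Jacobians and for trigonal Jacobians are zero \cite{CSB,SB}. By contrast, $E_8\oplus E_8\sim D_{16}^+$ \cite{Poor}, two lattices of rank $24$ with the same number of roots are equivalent, and so are any two rootless lattices of rank $32$ \cite[Theorem 1.4]{Cod}. Codogni posed the problem of characterising the equivalent pairs, and suggested that partition functions should be relevant.

We show that the relation is governed by a canonical part of the lattice. Let $\fr$ be the span of the roots in $\fh=P\otimes\R$. For a subspace $\fm\subset\fr^\perp$, let $X(\fm)$ be the set of vectors of norm $4$ in $P\cap\fm$, and consider the symmetric operator
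\[
S_\fm\colon\fm\to\fm,\qquad S_\fm(v)=\sum_{x\in X(\fm)}(x,v)\,x .
\]

\begin{definition}[Blocks and core]\label{core}
Split $\fr^\perp$ into the eigenspaces of $S_{\fr^\perp}$, split each resulting subspace $\fm$ into the eigenspaces of $S_\fm$, and continue until all the operators are scalar. The final subspaces with $X(\fm)\ne\varnothing$ are the \emph{blocks} of $P$. The \emph{core} $\fc_P$ is the sum of $\fr$ and the blocks. We put $\fl_P=\fc_P^\perp$ and $K_P=P\cap\fl_P$.
\end{definition}

Thus the vectors of norm $4$ in a block form a spherical $2$-design, and the core is spanned by lattice vectors of norm at most $4$. Our first result is the following.

\begin{theorem}[= Theorem \ref{torelli}; Torelli]\label{torelli_intro}
If $\dim\fc_P\le2$, then $P$ is rigid. In particular, a lattice without vectors of norm $2$ or $4$ is determined, among all lattices of its rank, by its theta series on the hyperelliptic loci.
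\end{theorem}

The theorem also covers every rootless lattice in which no vector of norm $4$ is an eigenvector of $S_\fh$, because then the core is zero. It applies to all extremal lattices of rank at least $48$. Hence item (3) of \cite[Theorem 1.4]{Cod}, which asserts that the extremal lattices of rank $48$ are all equivalent, is incorrect; see Remark \ref{rank48}. Another consequence is that stable equations are very rare.

\begin{corollary}[= Corollary \ref{density}]
There is a constant $c$ such that, in weight $n/2$, the dimension of the space of stable equations is at most $(c/n)^{n/2}$ times the dimension of the space of stable modular forms.
\end{corollary}

Theorem \ref{torelli_intro} follows from a statement about all pairs. The projection of $P$ to $\fl_P$ is the dual $K_P^*$. For $\by=(y_1,\dots,y_g)\in\fl_P^g$, put
\[
\Theta_P[\by](\tau)=\sum_{u_i\in\fc_P,\ u_i+y_i\in P}\exp\Big(\pi\ii\sum_{i,j}\tau_{ij}(u_i,u_j)\Big).
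\]
These are the theta series of the cosets of $P\cap\fc_P$, labelled according to how they are glued to $K_P$.

\begin{theorem}[= Theorem \ref{gluing}; Reduction to the core]\label{gluing_intro}
Two lattices $P$ and $Q$ of the same rank are equivalent if and only if there is an isometry $\phi\colon K_P^*\to K_Q^*$ such that $\Theta_P[\by]=\Theta_Q[\phi\by]$ at every hyperelliptic period matrix, for all $g$ and all $\by\in(K_P^*)^g$.
\end{theorem}

The simplest designs are the orthogonal frames, and for these we solve the problem completely. Call $P$ \emph{tame} if it has no roots and, in every block, any two non-proportional vectors of norm $4$ are orthogonal. The vectors of norm $4$ in the blocks are then $\pm2f_1,\dots,\pm2f_k$, for an orthonormal basis $f_a$ of the core. We identify the group generated by the $f_a$ with $\Z^k$. Each $x\in P$ gives a word $c(x)\in\{0,1\}^k$, with $c(x)_a\equiv(x,2f_a)\bmod2$, and these words form a binary linear code $C$. Call $t\in\R^k$ a \emph{twist} if
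\begin{equation}\label{twist}
\sum_a t_a\,c_a\,c'_a\,c''_a\in\Z\qquad\text{for all }c,c',c''\in C .
\end{equation}
A twist defines a new lattice
\[
P^t=\Big\{x+\beta\ :\ x\in P,\ \beta\in\Z^k,\ \ \sum_a\beta_ac'_a\equiv\sum_at_a\,c(x)_a\,c'_a \bmod 2\ \text{ for all }c'\in C\Big\}.
\]

\begin{theorem}[= Theorems \ref{tame} and \ref{examples}]\label{tame_intro}
If $P$ is tame, then $Q\sim P$ if and only if $Q\cong P^t$ for some twist $t$. There are tame lattices with $P^t\not\cong P$ all of whose indecomposable summands have arbitrarily large rank, and the ideal of stable equations is not finitely generated.
\end{theorem}

For lattices which are not tame and have a core of dimension at least $3$, we obtain the reduction of Theorem \ref{gluing_intro} but no explicit list. We do not bound the genus needed to separate two inequivalent lattices.

\smallskip

The proofs start from the degeneration in which the branch points collide in pairs. The Taylor coefficients of $\Theta_P$ at this degeneration are correlation functions of explicit vectors $\sigma_k$ in the vertex algebra of $\sqrt2P$. Away from the core, $\sigma_2$ and $\sigma_4$ generate all the quadratic invariants of the Heisenberg algebra, and these detect the scalar products of lattice vectors. On a frame the same mechanism works for a different Heisenberg algebra, and Thomae's formula does the rest.

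Several ingredients come from earlier work. The $\sigma_k$ describe the operator product of two $\Z/2$ twist fields, whose relation with hyperelliptic curves goes back to \cite{DFMS,Zam}; see also \cite{GY}. The idea of recovering algebraic structure from partition functions on all curves is developed in \cite{GV,CC}, and the subalgebra generated by the $\sigma_k$ is a hyperelliptic analogue of the partition function subalgebra of \cite{CC}. The generation of the Heisenberg invariants by vectors of weight $2$ and $4$ is known \cite{DN,Lin}. Finally, twists are the diagonal transformations which occur in the LU--LC problem of quantum information theory \cite{GN}. Our examples are built on the counterexample of Ji, Chen, Wei and Ying \cite{JCWY}, in the form found by Tsimakuridze and G\"uhne \cite{TG}.

\section{Vertex algebras and correspondences}

This section contains the general algebraic tool; references for vertex algebras are \cite{FBZ,FLM}. Our vertex algebras are real and graded, $V=\bigoplus_{k\ge0}V_k$, with $\dim V_k<\infty$ and $V_0=\R\vac$. We write $Y(v,z)=\sum v_{(m)}z^{-m-1}$ and $Tv=v_{(-2)}\vac$. The coefficient of $\vac$ in $Y(v_0,z_0)\cdots Y(v_g,z_g)\vac$ is the expansion of a rational function $\langle v_0(z_0)\cdots v_g(z_g)\rangle$, called a correlation function. It is independent of the order of the factors, and its Laurent coefficients along $z_i=z_j$ are obtained by replacing $v_i$ and $v_j$ with the vectors $(v_i)_{(m)}v_j$.

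\begin{definition}[Correspondence]
A \emph{correspondence} between $V$ and $V'$ is a graded vertex subalgebra $\D\subset V\times V'$ whose weight zero part is spanned by $(\vac,\vac)$.
\end{definition}

The subalgebra generated by a set of vectors is spanned by the products of their modes applied to the vacuum. So a family of homogeneous pairs $(v_i,v_i')$ generates a correspondence if and only if the $v_i$ and the $v_i'$ have the same correlation functions. When a vector $v$ is defined by the same formula in $V$ and in $V'$, we write $v\in\D$ to mean that the pair belongs to $\D$. We often use the following remark: if a diagonalisable operator preserves the weights and preserves $\D$, then so do the projections to its eigenspaces.

A \emph{space of currents} is a subspace $\fa\subset V_1$ such that $h_{(0)}h'=0$ and $h_{(1)}h'=(h,h')\vac$ for $h,h'\in\fa$, where the form is positive definite. We write $h_m$ for $h_{(m)}$, so that $[h_m,h'_k]=m(h,h')\delta_{m,-k}$. Using an orthonormal basis $h^j$ of $\fa$, put
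\[
p^\fa_{mk}=\sum_jh^j_{-m}h^j_{-k}\quad(m,k\ge1),\qquad\omega_\fa=\tfrac12p_{11}^\fa .
\]
We identify a polynomial in the operators $h_{-m}$ with its value on the vacuum. Note that $(\omega_\fa)_{(3)}\omega_\fa=\frac12(\dim\fa)\vac$. Therefore $\dim\fa=\dim\fa'$ whenever $(\omega_\fa,\omega_{\fa'})$ lies in a correspondence.

\begin{proposition}[Adjoining currents]\label{currents}
Let $\fa\subset V_1$ and $\fa'\subset V_1'$ be spaces of currents, and let $\D$ be a correspondence containing $(p_{11}^\fa,p_{11}^{\fa'})$ and $(p_{22}^\fa,p_{22}^{\fa'})$. There is an isometry $\phi\colon\fa\to\fa'$ such that $\D$ and the pairs $(h,\phi h)$ generate a correspondence.
\end{proposition}

\begin{proof}
The operator
\[
H=\tfrac12(p_{11})_{(1)}-\tfrac12(p_{22})_{(3)}=\sum_j\sum_{m>0}m^2h^j_{-m}h^j_m
\]
preserves $\D$, and $Hp_{mk}=(m^3+k^3)p_{mk}$. The vector $T^rp_{11}$ is a combination, with positive coefficients, of all the $p_{mk}$ with $m\le k$ and $m+k=r+2$. Their eigenvalues are distinct, so every $p_{mk}$ lies in $\D$.

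Consider a correlation function of elements of $\D$ and of some fields $\sum_jh^j(z)h^j(z')$. Its iterated Laurent coefficients along the diagonals $z=z'$ involve only elements of $\D$, because $\sum_jh^j_mh^j$ is $p_{-m,1}$ for $m<0$, is $(\dim\fa)\vac$ for $m=1$, and is zero otherwise. Such a function is therefore the same for $V$ and $V'$.

Let $d=\dim\fa=\dim\fa'$, and let $O$ and $O'$ be the spaces of isometries from $\R^d$ to $\fa$ and to $\fa'$, with their invariant probability measures. A \emph{word} is a formal product, of total degree zero, of modes of homogeneous elements of $\D$ and modes of vectors of $\R^d$, the latter having weight one. A point $\psi\in O\sqcup O'$ makes each word $w$ act on $V$ or on $V'$, and $w\vac=\chi_w(\psi)\vac$ for a real number $\chi_w(\psi)$. Since $\chi_{ww'}=\chi_w\chi_{w'}$, the $\chi_w$ span a unital algebra $A$ of continuous real functions on $O\sqcup O'$.

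By the first fundamental theorem for the orthogonal group, the average of $\psi(v_1)\otimes\dots\otimes\psi(v_r)$ is a linear combination of products of the tensor $\sum h^j\otimes h^j$, one product for each pairing of the factors. The coefficients are the same for $O$ and $O'$. By the second paragraph, every function in $A$ has the same mean on $O$ and on $O'$. So the indicator function of $O$ is not in the closure of $A$. By the Stone--Weierstrass theorem, there are $\psi\in O$ and $\psi'\in O'$ which are not separated by $A$. Take $\phi=\psi'\psi^{-1}$.
\end{proof}

\section{Theta series near the boundary of the hyperelliptic locus}

We now express the restriction of a theta series to $Hyp_g$ as a correlation function.

Let $\Lambda\subset\fh$ be an even lattice, not necessarily unimodular, and let $\varepsilon\colon\Lambda\times\Lambda\to\{\pm1\}$ be bimultiplicative, with $\varepsilon(\lambda,\mu)\varepsilon(\mu,\lambda)=(-1)^{(\lambda,\mu)}$. The associated vertex algebra is spanned by the products of a polynomial in the $h_{-m}$, with $h\in\fh$ and $m\geq 1$, and a symbol $e^\lambda$, with $\lambda\in\Lambda$. The weight of $e^\lambda$ is $\frac12(\lambda,\lambda)$, the space $\fh$ is a space of currents, $h_0e^\lambda=(h,\lambda)e^\lambda$, and
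\begin{equation}\label{ope}
Y(e^\lambda,z)Y(e^\mu,w)\vac=\varepsilon(\lambda,\mu)(z-w)^{(\lambda,\mu)}\exp\Big(\sum_{m\ge1}\frac{z^m\lambda_{-m}+w^m\mu_{-m}}m\Big)e^{\lambda+\mu}.
\end{equation}
We denote by $V_P$ the algebra with $\Lambda=\sqrt2P$ and $\varepsilon=1$. In $V_P$, Wick's formula reads as follows. Let $v_i=\exp(\sum_m(\beta_{im})_{-m})e^{\lambda_i}$, where the $\beta_{im}$ are formal variables in $\fh$. The correlation function of the $v_i$ is zero unless $\sum\lambda_i=0$, in which case it is $\exp E$, where
\begin{equation}\label{wick}
E=\sum_{i<j}(D_i,D_j)\log(z_i-z_j),\qquad D_i=\lambda_i+\sum_{m\ge1}\frac{\beta_{im}}{(m-1)!}\,\partial_{z_i}^m .
\end{equation}

For large $X$, let $u(X)$ be the large solution of $u+u^{-1}=X$. Define rational numbers $\ell_m$ and $\gamma_{mk}=\gamma_{km}$ by
\[
\log\frac X{u(X)}=\sum_{m\ge1}\ell_mX^{-m},\qquad-2\log\Big(1-\frac1{u(X)u(Y)}\Big)=\sum_{m,k\ge1}\gamma_{mk}X^{-m}Y^{-k}.
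\]
Since $u^{-1}=X^{-1}+X^{-3}+\cdots$, we have $\ell_1=\gamma_{12}=0$, $\ell_2=\gamma_{22}=1$ and $\gamma_{11}=\gamma_{13}=2$. For $x\in P$ and $\lambda=\sqrt2x$, put
\[
\Sigma_x(s)=s^{(x,x)}\exp\Big(\sum_m\ell_ms^m\lambda_{-m}+\frac12\sum_{m,k}\gamma_{mk}s^{m+k}p^\fh_{mk}\Big)e^\lambda,\qquad\sum_{x\in P}\Sigma_x(s)=\sum_{k\ge0}\sigma_ks^k .
\]
The vector $\sigma_k\in V_P$ has weight $k$. With $r$ running over the roots,
\begin{align}
\sigma_2&=p_{11}+\sum_re^{\sqrt2r},\label{s2}\\
\sigma_4&=\tfrac12p_{11}^2+2p_{13}+\tfrac12p_{22}+\sum_r(p_{11}+\sqrt2\,r_{-2})e^{\sqrt2r}+\sum_{(x,x)=4}e^{\sqrt2x}.\label{s4}
\end{align}

Take distinct points $z_0,\dots,z_g\in\C$ and small non-zero $s_0,\dots,s_g$, and consider the double cover of the $w$-line branched at the points $z_i\pm2s_i$. Cut it along the segments $[z_i-2s_i,z_i+2s_i]$, choose one of the two sheets, and let $A_i$ be the positive loop around the $i$-th cut on this sheet.

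\begin{proposition}\label{dictionary}
There are a formal power series $Z(z,s)$ in $s$ with constant term $1$, and a period matrix $\tau=\tau(z,s)$ of this curve for a symplectic basis with $A$-cycles $A_1,\dots,A_g$, with the following property. For every lattice $P$ of rank $n$ and all $x_0,\dots,x_g\in P$ with sum zero,
\[
\big\langle\Sigma_{x_0}(s_0)(z_0)\cdots\Sigma_{x_g}(s_g)(z_g)\big\rangle=Z^n\exp\Big(\pi\ii\sum_{i,j=1}^g\tau_{ij}(x_i,x_j)\Big).
\]
More precisely, in orthonormal co-ordinates on $\fh$, formula \eqref{wick} writes the left hand side as a product of $n$ factors, and the $a$-th factor is $Z\exp(\pi\ii\sum\tau_{ij}x_{ia}x_{ja})$.
\end{proposition}

\begin{proof}
The vector $\Sigma_{x_i}(s_i)$ is obtained from $s_i^{(x_i,x_i)}v_i$ by applying $\exp(\frac12\sum\gamma_{mk}s_i^{m+k}(\partial_{\beta_{im}},\partial_{\beta_{ik}}))$ and then setting $\beta_{im}=\ell_ms_i^m\lambda_i$. Everything factorises over the co-ordinates, so we may treat $\lambda_i$ and $\beta_{im}$ as scalars. We fix branches of the logarithms.

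The function $E$ is quadratic. By the usual Gaussian formula, the result of the operation is $Z\exp G(\lambda)$. Here $Z=\det(1-\Gamma M)^{-1/2}$, where $M$ is the Hessian of $E$ in $\beta$ and $\Gamma$ is block diagonal with entries $\gamma_{mk}s_i^{m+k}$. The quadratic form $G(\lambda)$ is the stationary value, with respect to $\beta$ and $\eta$, of
\begin{equation}\label{action}
\frac12\sum_i\lambda_i^2\log s_i+E-\sum_{i,m}\eta_{im}(\beta_{im}-\ell_ms_i^m\lambda_i)+\frac12\sum_{i,m,k}\gamma_{mk}s_i^{m+k}\eta_{im}\eta_{ik}.
\end{equation}
To any given order in $s$, only finitely many variables are involved. Put
\[
\varphi_j(w)=\lambda_j\log(w-z_j)-\sum_m\beta_{jm}(w-z_j)^{-m},\qquad R_i=\sum_{j\ne i}\varphi_j=\sum_{m\ge0}\alpha_{im}(w-z_i)^m .
\]
Then $\partial E/\partial\beta_{im}=m\alpha_{im}$, so the stationary point is the unique formal solution of
\begin{equation}\label{stationary}
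\eta_{im}=m\alpha_{im},\qquad\beta_{im}=\ell_ms_i^m\lambda_i+\sum_k\gamma_{mk}s_i^{m+k}k\alpha_{ik}.
\end{equation}

We solve these equations geometrically when $\sum\lambda_i=0$. Take the holomorphic differential with periods $2\pi\ii\lambda_i$ on the $A_i$. On the chosen sheet, outside small discs around the $z_j$, it depends holomorphically on $s$ near $s=0$, and it has a primitive of the form $\varphi=\sum\varphi_j$. Over the $i$-th disc, use the co-ordinate $u$ given by $w-z_i=s_i(u+u^{-1})$, with $|u|>1$ on the chosen sheet. The hyperelliptic involution is $u\mapsto u^{-1}$. It fixes $R_i$, so
\[
R_i=r_0+\sum_{m\ge1}r_m(u^m+u^{-m}),\qquad r_0=\frac1{2\pi\ii}\oint R_i\,d\log u,\qquad mr_m=\frac1{2\pi\ii}\oint u^{-m}dR_i .
\]
The involution changes the sign of $d\varphi$, and $\varphi_i=\lambda_i\log(s_iu)+O(u^{-1})$. Hence
\[
\varphi_i=\lambda_i\log(s_iu)-2\sum_{m\ge1}r_mu^{-m}.
\]
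By the definitions of $\ell_m$ and $\gamma_{mk}$, this is the second equation in \eqref{stationary}. Setting $u=1$, we also find
\[
\varphi(z_i+2s_i)=\lambda_i\log s_i+r_0=\lambda_i\log s_i+\alpha_{i0}+\sum_m\ell_ms_i^mm\alpha_{im}.
\]
The right hand side is the derivative of \eqref{action} with respect to $\lambda_i$ at the stationary point, so it equals $\partial G/\partial\lambda_i$. Because of the branches, this holds modulo integral combinations of the $\pi\ii\lambda_j$.

Eliminate $\lambda_0$ and write $G=\frac{\pi\ii}2\sum_{i,j\ge1}\tau_{ij}\lambda_i\lambda_j$, with $\tau$ symmetric. With the same ambiguity,
\[
\pi\ii\sum_j\tau_{ij}\lambda_j=\varphi(z_i+2s_i)-\varphi(z_0+2s_0).
\]
This is half the period of $d\varphi$ on a cycle which runs from the $0$-th cut to the $i$-th cut on the chosen sheet and returns on the other sheet. These cycles are dual to $A_1,\dots,A_g$. So $\tau$ differs from a period matrix by an integral matrix, necessarily symmetric, and is itself a period matrix with the same $A$-cycles. Finally, substitute $\lambda_i=\sqrt2x_{ia}$.
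\end{proof}

\begin{criterion}\label{criterion}
Two lattices $P$ and $Q$ of the same rank are equivalent if and only if the pairs $(\sigma_k^P,\sigma_k^Q)$ generate a correspondence between $V_P$ and $V_Q$.
\end{criterion}

\begin{proof}
Sum Proposition \ref{dictionary} over the $x_i$. Each exponential is $\prod s_i^{(x_i,x_i)}\exp O(\sum(x_i,x_i))$, so their sum converges normally near $s=0$. The generating series of the correlation functions of the $\sigma_k$ is thus $Z^n\Theta_P(\tau(z,s))$. Our curves fill an open subset of the irreducible variety $Hyp_g$, and the claim follows.
\end{proof}

\section{The core and the Torelli theorem}

In this section we prove Theorems \ref{torelli_intro} and \ref{gluing_intro}. The first step is to carry out the splitting of Definition \ref{core} inside a correspondence. For $\fm\subset\fr^\perp$, put
\[
J_\fm=\tfrac12p_{22}^\fm+\sum_{x\in X(\fm)}e^{\sqrt2x}.
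\]

\begin{proposition}\label{splitting}
Let $P\sim Q$, and let $\D$ be the correspondence of Criterion \ref{criterion}. There is a bijection $\fm\mapsto\fm'$ between the final subspaces of $P$ and those of $Q$ such that the scalars $S_\fm$ and $S_{\fm'}$ are equal, and $(\omega_\fm,\omega_{\fm'})$ and $(J_\fm,J_{\fm'})$ belong to $\D$.
\end{proposition}

\begin{proof}
We first show that $\omega_{\fr^\perp}\in\D$, by a computation from \cite{DLMN}. For an irreducible component $R$ of the root system, with Coxeter number $h$, put $E_R=\sum_{r\in R}e^{\sqrt2r}$ and $v_R=2\omega_R+E_R$, where $\omega_R$ refers to the span of $R$. We have $\sum_{r\in R}r_{-1}^2=4h\omega_R$, and each root is a sum of two roots in $2h-4$ ordered ways. By \eqref{ope}, $(E_R)_{(1)}E_R=4h\omega_R+(2h-4)E_R$. Hence
\[
(v_R)_{(1)}v_R=8\omega_R+8E_R+(E_R)_{(1)}E_R=(2h+4)v_R .
\]
By \eqref{s2}, $\sigma_2=2\omega_{\fr^\perp}+\sum v_R$, and the fields of different summands commute. So this is a decomposition into eigenvectors of $(\sigma_2)_{(1)}$. The first eigenvalue is $4$ and the others are larger, which gives $\omega_{\fr^\perp}\in\D$.

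Now suppose that $\fm$ and $\fm'$ are orthogonal to the roots and that $(\omega_\fm,\omega_{\fm'})\in\D$. By \eqref{s4}, the component of $\sigma_4$ of eigenvalue $4$ for $(\omega_\fm)_{(1)}$ is
\[
\tfrac12(p_{11}^\fm)^2+2p_{13}^\fm+J_\fm=2(\omega_\fm)_{(-1)}\omega_\fm+J_\fm .
\]
Therefore $J_\fm\in\D$. For a symmetric operator $S$ on $\fm$, put $\omega(S)=\frac12\sum_j(Sh^j)_{-1}h^j_{-1}$. We claim that
\[
(J_\fm)_{(5)}J_\fm=\sum_{x\in X(\fm)}x_{-1}^2=2\omega(S_\fm).
\]
Indeed, the product has weight $2$ and $\fm$ contains no roots, so no $e^\lambda$ with $\lambda\ne0$ occurs in it. The operator product of $p_{22}$ with itself has poles only of order $8$ and of order at most $4$, so $(p_{22})_{(5)}p_{22}=0$. The remaining terms are $(e^\lambda)_{(5)}e^{-\lambda}=\frac12(\lambda_{-1}^2+\lambda_{-2})$ with $\lambda=\sqrt2x$, and they add up to the stated value.

Since $\omega(S)_{(1)}\omega(S^r)=2\omega(S^{r+1})$, we get $\omega(F(S_\fm))\in\D$ for every real polynomial $F$. Given $\kappa\in\R$, choose $F$ equal to $1$ at $\kappa$ and to $0$ at the other eigenvalues of $S_\fm$ and $S_{\fm'}$. This shows that the $\kappa$-eigenspaces of $S_\fm$ and $S_{\fm'}$ again satisfy our hypothesis. In particular they have the same dimension. The two splitting procedures thus run in parallel, and the result follows by induction.
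\end{proof}

The space $\fl$ is the sum of the final subspaces with $S_\fm=0$, and for these $J_\fm=\frac12p_{22}^\fm$. So $p_{11}^\fl$ and $p_{22}^\fl$ lie in $\D$, and Proposition \ref{currents} gives the following.

\begin{corollary}\label{matched}
If $P\sim Q$, there are an isometry $\phi\colon\fl_P\to\fl_Q$ and a correspondence which contains all the $\sigma_k$ and all the pairs $(h,\phi h)$ with $h\in\fl_P$.
\end{corollary}

\begin{theorem}[Reduction to the core]\label{gluing}
Two lattices $P$ and $Q$ of the same rank are equivalent if and only if there is an isometry $\phi\colon K_P^*\to K_Q^*$ such that $\Theta_P[\by]=\Theta_Q[\phi\by]$ at every hyperelliptic period matrix, for all $g$ and all $\by\in(K_P^*)^g$.
\end{theorem}

\begin{proof}
The condition is sufficient because $\Theta_P=\sum_\by\exp(\pi\ii\sum\tau_{ij}(y_i,y_j))\,\Theta_P[\by]$.

Conversely, take $\phi$ and the correspondence from Corollary \ref{matched}. For $y\in\fl_P$, let $\Sigma^P[y]$ be the sum of the $\Sigma_x$ over the $x\in P$ which project to $y$. Projecting the $\sigma_k$ to the joint eigenspaces of the operators $(h_0,(\phi h)_0)$, we see that the coefficients of $(\Sigma^P[y],\Sigma^Q[\phi y])$ lie in the correspondence. By Proposition \ref{dictionary},
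\[
\Theta_P[\by](\tau)=\Theta_Q[\phi\by](\tau)\qquad\text{for all }\by\in\fl_P^g\text{ and }\tau=\tau(z,s).
\]
For $g=1$, the left hand side is a non-zero function exactly when $y_1\in K_P^*$. Hence $\phi(K_P^*)=K_Q^*$.

It remains to reach the other hyperelliptic period matrices. Consider the Jacobi theta series
\[
\Theta_P(\tau,\zeta)=\sum_{x\in P^g}\exp\Big(\pi\ii\sum\tau_{ij}(x_i,x_j)+2\pi\ii\sum(x_i,\zeta_i)\Big),\qquad\zeta\in(\fl_P\otimes\C)^g .
\]
The required identities hold at $\tau$ if and only if $\Theta_P(\tau,\zeta)=\Theta_Q(\tau,\phi\zeta)$ for all $\zeta$. The two sides obey the same transformation law under $Sp(2g,\Z)$. So this condition defines a closed analytic subset of $\HH_g/Sp(2g,\Z)$. It contains an open part of $Hyp_g$, hence all of it.
\end{proof}

\begin{theorem}[Torelli]\label{torelli}
If $\dim\fc_P\le2$, then $P$ is rigid.
\end{theorem}

\begin{proof}
Let $Q\sim P$, let $\phi$ be as in Theorem \ref{gluing}, and put $r=\dim\fc_P=\dim\fc_Q$. If $r=0$, then $\phi$ is an isometry from $P$ to $Q$. Otherwise, choose $u_1+y_1,\dots,u_r+y_r\in P$, with $y_i\in\fl_P$, such that the $u_i$ are a basis of the projection of $P$ to $\fc_P$. Hyperelliptic period matrices are dense in $\HH_r$, so $\Theta_P[\by]$ and $\Theta_Q[\phi\by]$ have the same Fourier coefficients. Hence there are $u_i'\in\fc_Q$, with the same Gram matrix as the $u_i$, such that $u_i'+\phi y_i\in Q$. Extend $\phi$ by $u_i\mapsto u_i'$. The lattice $P$ is generated by $K_P$ and the $u_i+y_i$, so this isometry maps $P$ into $Q$. It is onto because both lattices are unimodular.
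\end{proof}

\begin{remark}[Rank $48$]\label{rank48}
The lattices $P_{48p}$ and $P_{48q}$ of \cite{CS} have minimum $6$ and are not isometric, so they are not equivalent. The argument given for the opposite conclusion in \cite[Section 5]{Cod} needs the difference of the theta series to vanish to order three along the boundary of $Hyp_{g+1}$. Its Fourier--Jacobi coefficients of index $1$ and $2$ do vanish. However, the coefficient of index $0$ is evaluated at a $g\times g$ matrix which moves with the curve, and transversality keeps this matrix in $Hyp_g$ only to first order. The second order displacement is recorded by the term $p_{22}$ in \eqref{s4}. The results in ranks $24$ and $32$ need only order two, and are not affected.
\end{remark}

\begin{corollary}\label{density}
Let $h_n$ be the number of isometry classes of lattices of rank $n$. There is a constant $c$ such that at most $(c/n)^{n/2}h_n$ of them are not rigid. The same bound holds for the dimension of the space of stable equations of weight $n/2$.
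\end{corollary}

\begin{proof}
A lattice which is not rigid contains three independent vectors of norm at most $4$. Their Gram matrix $N$ belongs to a fixed finite set. By Siegel's theorem \cite{Sie}, the mean number of representations of $N$, with weights $1/|O(P)|$, is at most
\[
\frac{c_1^n}{\Gamma(\frac n2)\Gamma(\frac{n-1}2)\Gamma(\frac{n-2}2)}\le c_2^n\,n^{-3n/2};
\]
here the singular series is bounded independently of $n\ge16$, by absolute convergence. Minkowski's bound for finite subgroups of $GL(n,\Z)$ \cite{Ser} gives
\[
\log|O(P)|\le n\sum_{p\le n+1}\frac{p\log p}{(p-1)^2}=n\log n+O(n),
\]
where $p$ runs over the primes. Since $\sum1/|O(P)|\le h_n$, the first claim follows. The second follows because the stable equations are spanned by differences of theta series of equivalent lattices.
\end{proof}

\section{Orthogonal frames}

The main result of this section is the following.

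\begin{theorem}\label{tame}
Let $P$ be tame. A lattice $Q$ is equivalent to $P$ if and only if $Q\cong P^t$ for some twist $t$.
\end{theorem}

We first use Thomae's formula to solve a version of the problem in which each vector of the frame has its own curve. We then show that equivalence implies this stronger identity.

\subsection{Twists and Thomae's formula}
In this subsection $P$ is any lattice, and $f_1,\dots,f_k$ are any orthonormal vectors with $2f_a\in P$. We write $\R^k$ for their span and define $c(x)$, $C$ and twists as in the Introduction. By unimodularity, $P\cap\Z^k$ is the preimage of the dual code $C^\perp$. Since $P$ is even, the word $\one=(1,\dots,1)$ lies in $C$.

For a bilinear form $B\colon C\times C\to\F_2$, put
\[
P^B=\{x+\beta\ :\ x\in P,\ \beta\in\Z^k,\ \beta\cdot c'\equiv B(c(x),c')\text{ for all }c'\in C\}.
\]
The condition does not depend on how a vector is written as $x+\beta$. The groups $P$ and $P^B$ have the same sum and the same intersection with $\Z^k$, hence the same covolume. The norm of $x+\beta$ is congruent to $\beta\cdot c(x)+\beta\cdot\one$ modulo $2$. So $P^B$ is an even unimodular lattice exactly when
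\begin{equation}\label{admissible}
B(c,c)=B(c,\one)\qquad\text{for all }c\in C .
\end{equation}
By polarisation, such a form is symmetric. The sum of two words, as a vector of zeros and ones, has entries $c_a+c_a'-2c_ac_a'$. It follows that $B_t(c,c')=\sum t_ac_ac_a'$ is integer valued and bilinear modulo $2$ exactly when $t$ satisfies \eqref{twist}. In that case $B_t$ satisfies \eqref{admissible}, and $P^t=P^{B_t}$.

For $\epsilon,\delta\in\{0,1\}^g$, let
\[
\theta[\epsilon,\delta](\tau)=\sum_{m\in\Z^g}(-1)^{m\cdot\delta}\exp\big(\pi\ii\,{}^t(m+\epsilon/2)\,\tau\,(m+\epsilon/2)\big).
\]
This is the usual theta constant, up to a root of unity. Define elements of $\F_2$ by $\nu_0=\nu_{2g+1}=\nu_{2g+2}=0$ and
\begin{equation}\label{recipe}
\nu_{2i-1}=\delta_i,\quad\nu_{2i}=\epsilon_1+\dots+\epsilon_i\quad(1\le i\le g),\qquad c_j=\nu_{j-1}+\nu_j+j\quad(1\le j\le2g+2).
\end{equation}
Consider a hyperelliptic curve with branch points $w_1,\dots,w_{2g+2}$, and the symplectic basis of \cite[Chapter IIIa, \S5]{Mum}, in which $A_i$ surrounds $w_{2i-1}$ and $w_{2i}$. We need two classical facts \cite[Chapter IIIa, \S\S6 and 8]{Mum}. First, $\theta[\epsilon,\delta]\ne0$ if and only if exactly $g+1$ of the $c_j$ are equal to $1$. Second, in that case Thomae's formula gives
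\[
\theta[\epsilon,\delta]^4=\pm\rho\prod_{j<l,\ c_j=c_l}(w_j-w_l),
\]
with $\rho$ independent of the characteristic. Let $U_g$ be the set of period matrices obtained when the branch points vary in a small non-empty open set. The fourth roots of these products have distinct monodromy characters, so the non-vanishing theta constants are linearly independent on $U_g$.

For $\by\in((\R^k)^\perp)^g$ and $\tau^1,\dots,\tau^k\in\HH_g$, put
\[
\Theta_P[\by](\tau^1,\dots,\tau^k)=\sum_{u_i\in\R^k,\ u_i+y_i\in P}\exp\Big(\pi\ii\sum_{a,i,j}\tau^a_{ij}u_{ia}u_{ja}\Big).
\]

\begin{proposition}\label{thomae}
Let $Q\subset P\otimes\R$ be a lattice of full rank containing the $2f_a$. The identity
\begin{equation}\label{separate}
\Theta_P[\by](\tau^1,\dots,\tau^k)=\Theta_Q[\by](\tau^1,\dots,\tau^k)
\end{equation}
holds for all $g$, all $\by$ and all $\tau^a\in U_g$ if and only if $Q=P^t$ for a twist $t$. In particular, $P^t\sim P$ for every twist.
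\end{proposition}

\begin{proof}
For $\epsilon,\delta\in\{0,1\}^k$, let $F_P(y,\epsilon,\delta)$ be the sum of $(-1)^{\beta\cdot\delta}$ over the $\beta\in\{0,1\}^k$ with $y+\epsilon/2+\beta\in P$. These $\beta$, if they exist, form a coset of $C^\perp$. So $F_P=\pm|C^\perp|$ if $y+\epsilon/2\in P+\Z^k$ and $\delta\in C$, and $F_P=0$ otherwise. By Fourier inversion,
\[
\Theta_P[\by](\tau^1,\dots,\tau^k)=2^{-gk}\sum_{\epsilon,\delta}\ \prod_{i=1}^gF_P(y_i,\epsilon_i,\delta_i)\prod_{a=1}^k\theta[\epsilon^a,\delta^a](\tau^a).
\]
Here $\epsilon$ and $\delta$ are binary $g\times k$ matrices, with rows $\epsilon_i,\delta_i$ and columns $\epsilon^a,\delta^a$. Call the pair \emph{balanced} if none of the $\theta[\epsilon^a,\delta^a]$ vanishes on $U_g$. By linear independence, \eqref{separate} is equivalent to
\begin{equation}\label{coefficients}
\prod_iF_P(y_i,\epsilon_i,\delta_i)=\prod_iF_Q(y_i,\epsilon_i,\delta_i)\qquad\text{for all balanced pairs.}
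\end{equation}

Assume \eqref{coefficients}. The case $g=1$, $\delta=0$ gives $P+\Z^k=Q+\Z^k$, so $P$ and $Q$ have the same code. For $x\in P$, choose $\beta\in\Z^k$ with $x+\beta\in Q$. Then $(x,c')\mapsto\beta\cdot c'$ is a well defined bilinear map $P\times C\to\F_2$. The case $g=1$, $\epsilon=0$ shows that it vanishes when $c(x)=0$. Hence $Q=P^B$ for a form $B$ satisfying \eqref{admissible}.

For such a lattice $Q=P^B$, we have $F_Q=(-1)^{B(\epsilon,\delta)}F_P$ wherever these are non-zero. So it remains to prove that $B$ has the form $B_t$ if and only if
\begin{equation}\label{torsion}
\sum_iB(\epsilon_i,\delta_i)=0\qquad\text{for all balanced pairs with rows in }C .
\end{equation}
Apply \eqref{recipe} to the rows, replacing $j$ with $j\one$ in the formula for $c_j$. This identifies the balanced pairs with rows in $C$ with the sequences $c_1,\dots,c_{2g+2}\in C$ such that $c_{2g+2}=0$ and $\sum c_j=(g+1)\one$ in $\Z^k$.

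Choose $q\colon C\to\Z/4$ with $q(c+c')=q(c)+q(c')+2B(c,c')$; one is obtained by lifting a matrix of $B$ to a symmetric integral matrix. We have $2q(c)=2B(c,c)=2B(c,\one)$. Expanding $q(\nu_{j-1}+\nu_j+j\one)$, we get
\begin{align*}
\sum_jq(c_j)-(g+1)q(\one)&=2\sum_jB(\nu_{j-1},\nu_j)+2\sum_jq(\nu_j)+2\sum_jB(\nu_j,\one)\\
&=2\sum_jB(\nu_{j-1},\nu_j)=2\sum_iB(\epsilon_i,\delta_i).
\end{align*}
If $B=B_t$, we can take $q(c)=\sum t_ac_a$. The left hand side is then zero, and \eqref{torsion} holds.

Conversely, assume \eqref{torsion}. Padding with zeros, any integral relation among words of $C$ can be written as $v_1+\dots+v_g=v_1'+\dots+v_g'$ in $\Z^k$. Apply the last identity to the sequence
\[
v_1,\dots,v_g,\quad\one-v_1',\dots,\one-v_g',\quad\one,\quad0 .
\]
Since $q(c)+q(\one-c)=q(\one)$, we obtain $\sum q(v_i)=\sum q(v_i')$. So $q$ extends to a homomorphism on the subgroup of $\Z^k$ generated by the words. As $\R/4\Z$ is divisible, there is $t\in\R^k$ with $q(c)\equiv\sum t_ac_a\bmod4$. Then $2B(c,c')\equiv-2B_t(c,c')\bmod4$. Hence $B_t$ is integer valued and congruent to $B$, and $t$ is a twist.

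For the last assertion, take all the $\tau^a$ equal to $\tau$, multiply \eqref{separate} by $\exp(\pi\ii\sum\tau_{ij}(y_i,y_j))$ and sum over $\by$.
\end{proof}

\subsection{A second space of currents}
Keep the notation above. The lattice $\sqrt2(P+\Z^k)$ is even, and the formula
\[
\varepsilon\big(\sqrt2(x+\beta),\sqrt2(x'+\beta')\big)=(-1)^{2(\beta,x')}\qquad(x,x'\in P,\ \beta,\beta'\in\Z^k)
\]
gives a well defined cocycle with the required commutator. It is trivial on $\sqrt2P$ and on $\sqrt2\,\Z^k$. The resulting vertex algebra $\widetilde V_P$ contains $V_P$. By \eqref{ope}, the vectors
\[
b^a=\frac1{\sqrt2}\big(e^{\sqrt2f_a}+e^{-\sqrt2f_a}\big)
\]
are an orthonormal basis of a space of currents in $\widetilde V_P$, and $\frac12(b^a_{-1})^2=\frac12(f_a)_{-1}^2$. We call this last vector $\omega_a$. The passage from $f_a$ to $b^a$ is the one used for triality in \cite{FLM}.

\begin{lemma}\label{dual}
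Put $\omega=\sum_a\omega_a$, $\ J=\sum_a\big(\frac12(f_a)_{-2}^2+e^{2\sqrt2f_a}+e^{-2\sqrt2f_a}\big)$ and $N=T^2\omega-3J$. Then
\[
N=\sum_a\big((b^a_{-1})^4+(b^a_{-2})^2\big),\qquad N_{(3)}N=72N+96\,T^2\omega-144\sum_a(b^a_{-2})^2 .
\]
\end{lemma}

\begin{proof}
Fields with different indices commute, so we may take $k=1$. The coefficient of $zw$ in the weight $4$ part of $Y(b,z)Y(b,w)\vac$, computed from \eqref{ope}, is
\[
b_{-2}^2=-e^{2\sqrt2f}-e^{-2\sqrt2f}-\tfrac13f_{-1}^4+\tfrac23f_{-1}f_{-3}+\tfrac12f_{-2}^2 .
\]
We have $\omega_{(-1)}\omega=\frac14f_{-1}^4+f_{-1}f_{-3}$ and $T^2\omega=2f_{-1}f_{-3}+f_{-2}^2$, and the same formulas hold with $b$ in place of $f$. Hence
\[
J=-\tfrac43\omega_{(-1)}\omega+T^2\omega-b_{-2}^2=-\tfrac13b_{-1}^4+\tfrac23b_{-1}b_{-3},
\]
which gives the first identity. The second is the sum of the following four instances of Wick's theorem:
\begin{align*}
(b_{-1}^4)_{(3)}b_{-1}^4&=72b_{-1}^4+96b_{-1}b_{-3},&(b_{-1}^4)_{(3)}b_{-2}^2&=96b_{-1}b_{-3}+48b_{-2}^2,\\
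(b_{-2}^2)_{(3)}b_{-1}^4&=0,&(b_{-2}^2)_{(3)}b_{-2}^2&=-24b_{-2}^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{tame}}
One implication is contained in Proposition \ref{thomae}. For the other, let $Q\sim P$. Comparing the theta series in genus one shows that $Q$ has no roots. If $\fm$ is a block and $x\in X(\fm)$, then $(S_\fm x,x)\ge32$, with equality exactly when $x$ is orthogonal to $X(\fm)\setminus\{\pm x\}$. So a block is a frame exactly when $S_\fm=8$. By Proposition \ref{splitting}, $Q$ is tame, with the same value of $k$.

Regard the correspondence of Corollary \ref{matched} as a correspondence between $\widetilde V_P$ and $\widetilde V_Q$. By Proposition \ref{splitting}, it contains the vectors $\omega$ and $J$ of Lemma \ref{dual}. By that lemma, it contains $\sum(b^a_{-2})^2$ and $\sum(b^a_{-1})^4$. Proposition \ref{currents} enlarges it to a correspondence $\D$ which also contains the graph of an isometry $\psi$ between the spans of the currents $b^a_P$ and $b^a_Q$. Applying $(h_1)^4$ to $\sum(b^a_{-1})^4$, we get
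\[
\sum_a(h,b_P^a)^4=\sum_a(\psi h,b_Q^a)^4 .
\]
On the unit sphere, the left hand side attains its maximum exactly at the vectors $\pm b^a_P$. So $\psi$ is a signed permutation, and after renumbering we have $\omega_a\in\D$ for every $a$. Identify $P\otimes\R$ with $Q\otimes\R$ by matching the $f_a$ and using $\phi$ on $\fl$.

As in the proof of Theorem \ref{gluing}, the coefficients of $\Sigma[y]$ lie in $\D$. Each $\Sigma_x(s)$ is a product of one factor for each $f_a$ and one for $\fl$. Replace $s$ with an independent variable $s^a$ in the $a$-th factor. The exponent of $s^a$ records the eigenvalue of $(\omega_a)_{(1)}$, so the coefficients of the modified $\Sigma[y]$ still lie in $\D$.

The operator $(\omega_a)_{(0)}$ also preserves $\D$. On the vector $v_i$ of \eqref{wick} it acts as $\lambda_i\partial_{\beta_{i1}}+\sum_mm\beta_{im}\partial_{\beta_{i,m+1}}$ in the $a$-th co-ordinate, and this derivation sends $D_i$ to $D_i\partial_{z_i}$. Its effect on a correlation function is therefore to differentiate the $a$-th factor, and only that factor, with respect to $z_i$.

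Now take the correlation function of the modified $\Sigma[y_i]$, written as a sum of products as in Proposition \ref{dictionary}, and replace $z$ with an independent point $z^a$ in the $a$-th factor. We have shown that all derivatives with respect to $z^1,\dots,z^k$, evaluated at $z^1=\dots=z^k=z$, are the same for $P$ and $Q$. The coefficient of each monomial in the $s$-variables is holomorphic in the $z^a$, so the two expressions are equal. Cancelling the factors $Z$ and the contribution of $\fl$, we obtain \eqref{separate} for $\tau^a=\tau(z^a,s^a)$.

Passing to the basis of \cite{Mum} adds the same symmetric integral matrix $M$ to all the $\tau^a$. Since $P$ and $Q$ are even, this multiplies both sides of \eqref{separate} by $\exp(-\pi\ii\sum M_{ij}(y_i,y_j))$. Proposition \ref{thomae} now gives $Q=P^t$.\qed

\subsection{Twists which change the lattice}
An integral twist only changes the signs of some of the $f_a$. We conclude by showing that other twists give new stable equations. The configuration of $28$ vectors and the parity argument below are taken from \cite{TG}.

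\begin{theorem}\label{examples}
For every $n_0$ there are a tame lattice $P$ and a twist $t$ such that $P^t\not\cong P$, and every indecomposable summand of $P$ or of $P^t$ has rank greater than $n_0$. Consequently, the ideal of stable equations is not finitely generated.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_{28}$ be the vectors of weight $1$ or $5$ in $\F_2^7$, and repeat this list eight times to get $v_1,\dots,v_{224}$. A product of one, two or three distinct co-ordinates is non-zero on $16$, $10$ or $6$ of the first $28$ vectors respectively. So any product of three linear forms is non-zero on an even number of them.

Choose odd integers $7\le r_1<\dots<r_{224}$. Our co-ordinates are the pairs $(j,\xi)$ with $\xi\in\F_{2^{r_j}}^*$, and those with a given $j$ form the $j$-th \emph{segment}. Let $C$ consist of the words
\[
c(j,\xi)=L(v_j)+\Tr(\alpha_j\xi+\alpha_j'\xi^3),
\]
where $L$ is a linear form on $\F_2^7$ and $\alpha_j,\alpha_j'\in\F_{2^{r_j}}$. It contains $\one$. We use two standard facts on the double error correcting BCH code \cite[Chapters 9 and 15]{MS}. Its minimum distance is at least $5$, so the non-zero words of $C^\perp$ have weight at least $5$. For odd $r$ and $(\alpha,\alpha')\ne0$, the function $\Tr(\alpha\xi+\alpha'\xi^3)$ has weight $2^{r-1}$ or $2^{r-1}\pm2^{(r-1)/2}$.

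If we add the point $\xi=0$ to a segment, all weights on it become divisible by $8$. By inclusion and exclusion, double intersections are then divisible by $4$ and triple intersections are even. So, on the $j$-th segment, $c$ has weight congruent to $-L(v_j)$ modulo $8$, and $cc'c''$ has weight congruent to $LL'L''(v_j)$ modulo $2$. It follows that all the weights of $C$ are divisible by $8$. It also follows that the vector $t$ which equals $\frac12$ on the first $28$ segments, and $0$ on the others, is a twist.

Let $P$ be generated by the vectors $c/2$, with $c\in C$, and by the preimage of $C^\perp$ in $\Z^k$. It is even. That preimage has determinant $|C|^2$ and index at least $|C|$ in $P$, so $P$ is unimodular, and its code is $C$. A word which is non-zero on the $j$-th segment has weight greater than $2^{r_j}/3>16$ there. Hence the only non-zero vectors of norm at most $4$ in $P$, or in $P^t$, are the $\pm2f_a$. In particular $P$ is tame. An orthogonal summand of either lattice is spanned by some of the $f_a$. Being even and unimodular, it is not contained in $\Z^k$, so it supports a non-zero word. Its rank is thus greater than $2^{r_1}/3$, which we can take larger than $n_0$.

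Suppose there is an isometry $P\to P^t$. It is a signed permutation of the $f_a$, and the permutation preserves $C$. The first $j-1$ segments have total length less than $2^{r_j}/3$. Their union is therefore the union of the supports of the words of weight less than $2^{r_j}/3$. So the permutation preserves each segment, and it fixes the seven words $c^l(j,\xi)=(v_j)_l$. If $\eta\in\{0,1\}^k$ records the signs, then $c^l/2-\eta c^l\in P^t$, and so
\[
B_t(c^l,c^m)\equiv\sum_a\eta_ac^l_ac^m_a\pmod2 .
\]
Sum over the $21$ pairs $l<m$. On the right, each co-ordinate contributes $0$ or $\binom52=10$, so the total is even. On the left, each term is half the sum of ten numbers $2^{r_j}-1$, hence odd, so the total is odd. This contradiction shows that $P^t\not\cong P$.

Finally, suppose that the ideal is generated in weights at most $n_0/2$. Then it is killed by the homomorphism of Freitag's polynomial ring which sends the variables of rank at most $n_0$ to zero and fixes the others. But this homomorphism fixes the non-zero stable equation $\Theta_P-\Theta_{P^t}$.
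\end{proof}

\end{document}
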